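\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bz{\mathbb{Z}}
\newcommand \bn{\mathbb{N}}
\newcommand \id{\mathrm{id}}
\newcommand \ir{\mathrm{i}}
\newcommand \sm{\mathsf{m}}
\newcommand \pd{\partial}
\newcommand \diag{\operatorname{diag}}
\renewcommand \Re{\operatorname{Re}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the undecidability of Liouville integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian system with $N$ degrees of freedom is called \emph{analytically integrable} if it has $N$ independent, globally defined, real analytic integrals in involution. We prove that no algorithm can decide whether a Hamiltonian given by a polynomial with integer coefficients is analytically integrable, even if $N=33$ and the degree is bounded. To every Diophantine equation we assign an explicit polynomial Hamiltonian which is analytically integrable if and only if the equation has no solutions. On the product of a cylinder and a symplectic vector space, the same construction shows that integrability with a proper momentum map is undecidable in every smoothness class.
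\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A Hamiltonian $H$ on a connected symplectic manifold $M$ of dimension $2N$ is \emph{Liouville integrable in the class $C^r$}, where $r \in \{1,2,\dots,\infty,\omega\}$, if there exist functions $F_1, \dots, F_N \in C^r(M)$ whose differentials are linearly independent on an open, dense subset and which satisfy
\begin{equation}\label{eq:def}
  \{F_j,H\}=0, \qquad \{F_j,F_k\}=0, \qquad j,k=1, \dots, N.
\end{equation}
For $r=\omega$, we say that $H$ is \emph{analytically integrable}. The map $(F_1, \dots, F_N)$ is called the \emph{momentum map}. When it is smooth and proper, its regular fibres are unions of tori carrying quasi-periodic motions~\cite{Arn}. More generally, $H$ is integrable \emph{in the non-commutative sense}~\cite{MF} if it has a family of integrals whose differentials span a coisotropic subspace of $T_x^*M$, for all $x$ from an open, dense subset.

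Starting with Poincar\'{e}~\cite{Poi}, many obstructions to analytic integrability have been found. They come from resonances, from the splitting of separatrices, from topology (see~\cite{Koz} for all of these) and, in the complex domain, from the variational equations~\cite{Zig,MR}. Each of them is only a necessary condition. It is a long-standing question, raised for example in~\cite{LL} and studied in~\cite{dCD}, \emph{whether there is a general procedure which tells if a given Hamiltonian is integrable}. The following related problems are known to be undecidable:
\begin{itemize}
  \item
  integrability of Hamiltonians given by expressions in elementary functions, including the sine and the absolute value (da Costa and Doria~\cite{dCD});

  \item
  whether a given trajectory enters a given set, for polynomial vector fields~\cite{GCB} and for the motion in a smooth potential well~\cite{Tao};

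  \item
  Lyapunov stability of an equilibrium of a polynomial vector field~\cite{Kor}, and global asymptotic stability of a homogeneous one~\cite{SLL}.
\end{itemize}
The first of these results is the closest to ours. It rests on Richardson's theorem~\cite{Ric}, by which one cannot even decide whether an expression of that kind is identically zero. The difficulty there lies in recognising the function $H$ from its formula, and it disappears when $H$ is a polynomial given by its coefficients.

\smallskip

We show that for analytic integrability, the answer is negative already for polynomials.

\begin{theorem} \label{t:main}
  There is a family of polynomial Hamiltonians $H_k$ on the standard symplectic space $\br^{66}$, of bounded degree and with coefficients in $\bz[k]$, such that the set of positive integers $k$ for which $H_k$ is analytically integrable is not recursively enumerable. In particular, no algorithm decides whether a polynomial Hamiltonian with integer coefficients is analytically integrable. The same is true for analytic integrability in the non-commutative sense.
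\end{theorem}

Thus even an infinite computable list of checkable sufficient conditions will always miss some integrable polynomial Hamiltonian.

The phenomenon persists if one requires the phase space to be fibred by compact Liouville tori. By a polynomial on $T^*S^1 \times \br^{2m}$ we mean a polynomial in $\cos\theta$, $\sin\theta$, the momentum conjugate to $\theta \in S^1$, and the coordinates on $\br^{2m}$.

\begin{theorem} \label{t:proper}
  Let $r \in \{1,2,\dots,\infty,\omega\}$. No algorithm decides whether a polynomial Hamiltonian with integer coefficients on $T^*S^1 \times \br^{62}$ is Liouville integrable in the class $C^r$ with a proper momentum map.
\end{theorem}

Both theorems follow from a single construction. Denote $\bn=\{0,1,2,\dots\}$. To a polynomial $P \in \bz[a_1, \dots, a_n]$, $n \ge 1$, we assign an explicit polynomial $H^P$ with integer coefficients (see formula~\eqref{eq:H}), which can be viewed as a Hamiltonian on either of the two phase spaces
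\begin{equation*}
  M=\br^{6n+12}, \qquad M'=T^*S^1 \times \br^{6n+8}.
\end{equation*}

\begin{theorem} \label{t:dichotomy}
{\ }
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
    \item \label{it:no}
    If $P$ has no zeros in $\bn^n$, then $H^P$ is analytically integrable both on $M$ and on $M'$. On $M'$, the momentum map can be chosen to be proper.

    \item \label{it:yes}
    If $P$ has a zero in $\bn^n$, then $H^P$ is analytically integrable neither on $M$ nor on $M'$, even in the non-commutative sense. Moreover, it has a trajectory with non-compact closure.
  \end{enumerate}
\end{theorem}

The proof goes as follows. In Section~\ref{s:linear}, we construct a periodic linear system depending on a parameter $a \in \br^n$ which has a periodic solution for some $a$ exactly when $P$ has a zero in $\bn^n$. Here we use Richardson's idea~\cite{Ric} of replacing integer zeros by real approximate zeros, with a polynomial control of the error. We then let the linear system prescribe the speed of a fixed non-integrable oscillator. In the absence of resonance, the oscillator only moves back and forth along a bounded piece of its trajectory, and a canonical transformation stops it altogether (Section~\ref{s:integrable}). A single resonance produces a secular term, and this forces every analytic integral to be an integral of the oscillator (Section~\ref{s:resonant}). In this last step we study the lowest order terms of an integral along an invariant submanifold, a method which goes back to Poincar\'{e}~\cite{Poi} and Ziglin~\cite{Zig}.

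\begin{remark} \label{rem:scope}
  We do not settle the corresponding question for \emph{polynomial} or \emph{rational} integrals (for planar vector fields, this is the Poincar\'{e} problem; see~\cite{PP}). Hamiltonians integrable by such integrals form a recursively enumerable set, and so a different approach would be needed. Nor do our results cover smooth integrability without the properness assumption, or the narrower classes of natural Hamiltonians and of Hamiltonians with compact energy levels.
\end{remark}

\section{Preliminaries}
\label{s:prel}

\subsection{Hamiltonian systems}
\label{ss:ham}

Relative to canonical coordinates, the Poisson bracket is given by
\begin{equation*}
  \{F,H\}=\sum_j \Big(\frac{\pd F}{\pd q_j}\frac{\pd H}{\pd p_j}-\frac{\pd F}{\pd p_j}\frac{\pd H}{\pd q_j}\Big),
\end{equation*}
so that $\dot F=\{F,H\}$ along the flow of $H$. Throughout the paper, ``analytic'' means ``real analytic''.

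We view $\bc^{n+1}$, with coordinates $\xi_0, \dots, \xi_n$ and the standard basis $e_0, \dots, e_n$, as a real Euclidean space with the inner product $\<\xi,\eta\>=\Re \sum_j \xi_j \overline{\eta_j}$. We identify its cotangent bundle with the set of pairs $(\xi,\eta)$, where $\eta \in \bc^{n+1}$ is the momentum. For a Hermitian matrix $A$, the Hamiltonian $\<\eta,\ir A\xi\>$ generates the unitary flow $\dot\xi=\ir A\xi$, $\dot\eta=\ir A\eta$. The norm of a matrix is the operator norm.

\subsection{Diophantine sets and homogeneous potentials}
\label{ss:facts}

We will use two known results.
\begin{enumerate}[label={Fact \arabic*.},ref=\arabic*]
  \item \label{it:nine}
  (Matiyasevich; see~\cite{Jon,Mat}.) For every recursively enumerable set $\mathcal{E}$ of positive integers there is a polynomial $U \in \bz[k,a_1, \dots, a_9]$ such that a positive integer $k$ lies in $\mathcal{E}$ if and only if $U(k,\cdot)$ has a zero in $\bn^9$.

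  \item \label{it:yoshida}
  (Yoshida~\cite{Yos}.) Let $V(q_1,q_2)$ be a homogeneous polynomial of degree $k \ge 3$. Suppose that $c \ne 0$ satisfies $\nabla V(c)=c$, and denote $\lambda=\Delta V(c)-(k-1)$. If $1<\lambda<k-1$, then the Hamiltonian $\frac12(p_1^2+p_2^2)+V$ has no complex analytic integral which is functionally independent of it.
\end{enumerate}

On the space $\br^4$ with coordinates $y_1,y_2$ and the corresponding momenta $y_3,y_4$, we consider the oscillator
\begin{equation}\label{eq:G}
  G(y)=y_3^2+y_4^2+y_1^4+4y_1^2y_2^2+y_2^4,
\end{equation}
and denote $D=\{\,\cdot\,,G\}$. We give $y_1,y_2$ weight $1$ and $y_3,y_4$ weight $2$. Then $G$ is homogeneous of weight $4$, and $D$ raises the weight by $1$.

\begin{lemma} \label{l:G}
  Let $F$ be an analytic function on $\br^4$.
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
    \item \label{it:D2}
    If $D^2F=0$, then $DF=0$.

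    \item \label{it:D1}
    If $DF=0$, then $dF \wedge dG=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The level sets of $G$ are compact. If $D^2F=0$, then along every trajectory of $G$, the function $F$ is both affine in time and bounded. This proves assertion~\eqref{it:D2}.

  For assertion~\eqref{it:D1}, apply Fact~\ref{it:yoshida} to $\frac12 G$ and $c=(1/\sqrt2,0)$. The Hessian of the potential at $c$ is $\diag(3,2)$, and so $\lambda=2$. Hence $dF' \wedge dG=0$ for every polynomial $F'$ with $DF'=0$. This applies to every weighted homogeneous component of the Taylor series of $F$ at the origin, and the claim follows by analyticity.
\end{proof}

\section{The linear system associated to a Diophantine equation}
\label{s:linear}

Let $P \in \bz[a_1, \dots, a_n]$ have degree at most $d$, where $d \ge 1$, and let $\|P\|$ be the sum of the absolute values of its coefficients. Fix an integer
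\begin{equation}\label{eq:kappa}
  \kappa \ge 36\,nd\,(1+\|P\|).
\end{equation}
In this section, the parameter $a=(a_1, \dots, a_n)$ has non-negative real coordinates. For $w=u+\ir v \in \bc$, we denote $\rho=|w|$ and introduce the following polynomials in $a,u,v$:
\begin{equation}\label{eq:polys}
\begin{gathered}
  \sigma=1+a_1+\dots+a_n, \qquad h=\kappa\sigma^d, \\
  b=h^2\big(4+(\rho^2-1)^2\big)+4P(a)^2+1, \\
  \nu=100\,b^2(1+u^2)(1+h^8v^2), \qquad \gamma=-400\,b^2v(1+h^8v^2).
\end{gathered}
\end{equation}
Let $Q$ be the real symmetric matrix defined by $\<Q\xi,\xi\>=\sum_{j=1}^n|\xi_j-\xi_{j-1}|^2$, and let $\Lambda=\diag(0,\,a_1,\,a_1+a_2,\,\dots,\,a_1+\dots+a_n)$. Put
\begin{equation}\label{eq:AB}
  B=h^2Q+\big(h^2(\rho^2-1)^2+4P(a)^2-1\big)\id, \qquad A=\gamma\Lambda+B.
\end{equation}
As $\|Q\| \le 4$, we have $\|B\| \le b$. Consider the system
\begin{equation}\label{eq:linear}
  \dot w=\ir\nu w, \qquad \dot\xi=\ir A\xi, \qquad w \in \bc, \quad \xi \in \bc^{n+1}.
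\end{equation}
Along its solutions, $\rho$, $b$ and $B$ are constant, and $w$ makes one full turn in time
\begin{equation}\label{eq:T}
  T=\int_0^{2\pi}\frac{ds}{\nu(e^{\ir s}w,a)} \le \frac{2\pi}{100\,b^2}.
\end{equation}
The \emph{monodromy} $R(w,a)$ is the unitary matrix which sends $\xi(0)$ to $\xi(T)$ when $w(0)=w$. It is the value at $s=2\pi$ of the fundamental solution of the equation $d\xi/ds=\ir(\nu^{-1}A)(e^{\ir s}w,a)\,\xi$. As $\nu>0$, it depends analytically on $(w,a)$, including at $w=0$. We denote $S=\frac{1}{2\ir}(R-R^*)$.

\begin{proposition} \label{p:mono}
  In the above notation, the following holds.
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
    \item \label{it:nonres}
    If $P$ has no zeros in $\bn^n$, then $1$ is not an eigenvalue of $R(w,a)$, for all $w$ and $a$.

    \item \label{it:res}
    If $P$ has a zero in $\bn^n$, then for some $a=a^0$ with positive coordinates, the system~\eqref{eq:linear} has a periodic solution such that $|w(t)|=1$ and $\Re\xi_0(t)>0$ for all $t$.

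    \item \label{it:simple}
    The matrix $S(w,0)$ has simple spectrum, for all $w$.
  \end{enumerate}
\end{proposition}

We first remove the large term $\gamma\Lambda$. Let $\phi=4\arctan u$. As $\dot u=-\nu v$, we have $\dot\phi=\gamma$, and so the substitution $\xi=e^{\ir\phi\Lambda}\zeta$ gives
\begin{equation}\label{eq:zeta}
  \dot\zeta=\ir\widetilde B\zeta, \qquad \text{where } \widetilde B=e^{-\ir\phi\Lambda}Be^{\ir\phi\Lambda}.
\end{equation}
For a function $g$ on the circle $|w|=\rho$, let $\sm(g)=T^{-1}\int_0^Tg(w(t))\,dt$ be its time average, and let $\widehat B=\sm(\widetilde B)$. For a unit vector $\zeta \in \bc^{n+1}$ we have
\begin{equation}\label{eq:Bhat}
  \<\widehat B\zeta,\zeta\>=h^2\,\sm\Big(\sum_{j=1}^n|e^{\ir a_j\phi}\zeta_j-\zeta_{j-1}|^2\Big)+h^2(\rho^2-1)^2+4P(a)^2-1.
\end{equation}

On the unit circle, the point $w$ spends almost all of the time near $\pm1$, where $\phi=\pm\pi$. This is how the matrix $\widehat B$ detects the integers.

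\begin{lemma} \label{l:average}
{\ }
  \begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
    \item \label{it:low}
    Suppose that $\<\widehat B\zeta,\zeta\> \le 1$ for a unit vector $\zeta$. Then $|\zeta_j|^2 \ge \frac{1}{8n}$ for all $j$, and $P$ has a zero $m \in \bn^n$ such that $|a_j-m_j| \le \frac14$ for all $j$.

    \item \label{it:neg}
    If $a \in \bn^n$ is a zero of $P$ and $\rho=1$, then $\widehat B$ has an eigenvalue smaller than $-\frac12$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The density of the average $\sm$ relative to $d\theta$, where $w=\rho e^{\ir\theta}$, is proportional to $(1+u^2)^{-1}(1+h^8v^2)^{-1}$. In particular, $\sm$ is invariant under the reflection $u \mapsto -u$, which changes the sign of $\phi$. As $\int_0^{2\pi}(1+h^8v^2)^{-1}d\theta=2\pi(1+h^8\rho^2)^{-1/2}$ and $v^2(1+h^8v^2)^{-1} \le h^{-8}$, we also have
  \begin{equation}\label{eq:v2}
    \sm(v^2) \le (1+\rho^2)(1+h^8\rho^2)^{1/2}h^{-8} \le 6h^{-4}, \qquad \text{when } \rho^2 \le 2.
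  \end{equation}

  For assertion~\eqref{it:low}, note that each of the first three terms on the right-hand side of~\eqref{eq:Bhat} is at most $2$, and that $h \ge 36n$. Hence $|P(a)|<\frac34$ and $|\rho^2-1|<2/h$, and moreover, $\sum_j(|\zeta_j|-|\zeta_{j-1}|)^2 \le 2h^{-2}$. By the last inequality, any two of the numbers $|\zeta_j|$ differ by at most $\sqrt{2n}/h \le \frac12(2n)^{-1/2}$. The largest of them is at least $(2n)^{-1/2}$, and so $|\zeta_j|^2 \ge \frac1{8n}$ for all $j$.

  For any $z,z' \in \bc$ and $t \in \br$, we have
  \begin{equation*}
    |e^{\ir t}z-z'|^2+|e^{-\ir t}z-z'|^2 \ge \tfrac12|e^{\ir t}z'-e^{-\ir t}z'|^2=2|z'|^2\sin^2t.
  \end{equation*}
  From the reflection invariance of $\sm$ we then obtain $\sm(\sum_j\sin^2a_j\phi) \le 16nh^{-2}$. Together with~\eqref{eq:v2}, this shows that there is a point on the circle, which we can take to have $u \ge 0$, at which
  \begin{equation*}
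    v^2+\sum_{j=1}^n\sin^2a_j\phi \le 17nh^{-2}.
  \end{equation*}
  At that point, $|1-u| \le |1-u^2| \le |1-\rho^2|+v^2 \le 3/h$, and so $|\phi-\pi| \le 12/h$. Therefore $|\sin\pi a_j| \le (\sqrt{17n}+12a_j)/h \le 17n\sigma/h$. If $m_j \in \bn$ is an integer nearest to $a_j$, then
  \begin{equation*}
    |a_j-m_j| \le \tfrac12|\sin\pi a_j| \le 9n\sigma/h \le \tfrac14.
  \end{equation*}
  The segment joining $a$ and $m$ lies in the cube $[0,\sigma]^n$, and so by~\eqref{eq:kappa} we get $|P(a)-P(m)| \le d\|P\|\sigma^{d-1} \cdot 9n\sigma/h \le \frac14$. Thus $|P(m)|<1$, and as $P(m)$ is an integer, it is zero.

  For assertion~\eqref{it:neg}, take $\zeta_j=(-1)^{a_1+\dots+a_j}(n+1)^{-1/2}$ for $j=0, \dots, n$. On the unit circle we have $0 \le \pi-|\phi| \le 4(1-|u|) \le 4v^2$. As $a_j$ is an integer, $|e^{\ir a_j\phi}\zeta_j-\zeta_{j-1}| \le a_j(\pi-|\phi|) \le 4a_j|v|$. Then~\eqref{eq:Bhat} and~\eqref{eq:v2} give $\<\widehat B\zeta,\zeta\> \le 96\sigma^2h^{-2}-1 \le 96\kappa^{-2}-1<-\frac12$.
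\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mono}]
  Let $W(t)$ be the fundamental solution of~\eqref{eq:zeta} with $W(0)=\id$. It is unitary, and $W(T)$ is unitarily conjugate to $R$. For $t \in [0,T]$ we have $\|W(t)-\id\| \le bt$. Substituting this into the equation $W(T)=\id+\ir\int_0^T\widetilde BW\,dt$ and using~\eqref{eq:T} we obtain
  \begin{equation}\label{eq:W}
    \|W(t)-\id\|<b^{-1}, \qquad \|W(T)-\id-\ir T\widehat B\| \le \tfrac12b^2T^2<\tfrac1{30}T.
  \end{equation}
  In particular, a unit vector $\zeta$ fixed by $W(T)$ satisfies $\|\widehat B\zeta\|<\frac1{30}$, and hence the assumption of Lemma~\ref{l:average}\eqref{it:low}. This proves assertion~\eqref{it:nonres}.

  For assertion~\eqref{it:res}, take $w=1$ and let $\mu(a)$ be the smallest eigenvalue of $T^{-1}S(1,a)$. The function $\mu$ is continuous, and by~\eqref{eq:W}, it differs from the smallest eigenvalue of $\widehat B$ by less than $\frac1{30}$. By Lemma~\ref{l:average}\eqref{it:neg}, it is negative at a zero of $P$ in $\bn^n$, and hence at some nearby point with positive coordinates. By Lemma~\ref{l:average}\eqref{it:low}, it is positive at $(\frac12, \dots, \frac12)$. So $\mu(a^0)=0$ for some $a^0$ with positive coordinates. At $a=a^0$, the unitary matrix $W(T)$ has a real eigenvalue, which must be $1$ by~\eqref{eq:W}. Let $\zeta$ be a corresponding unit eigenvector. By Lemma~\ref{l:average}\eqref{it:low}, multiplying $\zeta$ by a unit complex number we can assume that $\zeta_0 \ge (8n)^{-1/2}>b^{-1}$. The solution $\xi(t)=e^{\ir\phi\Lambda}W(t)\zeta$ of~\eqref{eq:linear} is $T$-periodic. As $\Lambda e_0=0$, we have $|\xi_0(t)-\zeta_0|<b^{-1}$ for $t \in [0,T]$, and so $\Re\xi_0(t)>0$.

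  Finally, for $a=0$ we have $\Lambda=0$, and so $S=\sin(TB)$, with $\|TB\|<1$. The matrix $Q$ is symmetric and tridiagonal, with nonzero entries next to the diagonal. Hence its spectrum is simple, and assertion~\eqref{it:simple} follows.
\end{proof}

\section{The Hamiltonian. Proof of Theorem~\ref{t:dichotomy}\eqref{it:no}}
\label{s:integrable}

We write the phase space $M=\br^{6n+12}$ as the product of four factors:
\begin{itemize}
  \item
  the space $T^*\br^2$, with the coordinate $w=u+\ir v$, the momenta $p_u,p_v$ and the angular momentum $L=up_v-vp_u$;

  \item
  the space $\br^{2n}$, with canonical coordinates $q_j,p_j$, on which we put $a_j=q_j^2+p_j^2$;

  \item
  the space $T^*\bc^{n+1}$ of pairs $(\xi,\eta)$;

  \item
  the phase space $\br^4$ of the oscillator~\eqref{eq:G}.
\end{itemize}
To obtain $M'$, we replace the first factor by $T^*S^1$, put $w=e^{\ir\theta}$, and let $L$ be the momentum conjugate to $\theta$. In both cases, we define
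\begin{equation}\label{eq:H}
  H^P=H^0+fG, \qquad \text{where } H^0=\nu L+\<\eta,\ir A\xi\>, \quad f=\Re\xi_0,
\end{equation}
with $\nu$ and $A$ given by~\eqref{eq:polys} and~\eqref{eq:AB}. This is a polynomial with integer coefficients. The functions $a_j$, $\rho^2$ and $G$ are integrals of $H^P$, and along its flow,
\begin{equation}\label{eq:flow}
  \dot w=\ir\nu w, \qquad \dot\xi=\ir A\xi, \qquad \dot\eta=\ir A\eta-Ge_0, \qquad \dot y=f\,Dy.
\end{equation}

\begin{lemma} \label{l:H0}
  For any $P$, the Hamiltonian $H^0$ is analytically integrable on $M$ and on $M'$. On $M'$, the momentum map can be chosen to be proper.
\end{lemma}
\begin{proof}
  For the Hermitian matrix $S=S(w,a)$ of Section~\ref{s:linear}, define the analytic functions
  \begin{equation*}
    E_k=\<S^k\xi,\xi\>+\<S^k\eta,\eta\>, \qquad J_k=\<\eta,\ir S^k\xi\>, \qquad k=0, \dots, n.
  \end{equation*}
  We claim that the $3n+6$ functions
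  \begin{equation}\label{eq:integrals}
    H^0, \quad \rho^2, \quad a_1, \dots, a_n, \quad E_0, \dots, E_n, \quad J_0, \dots, J_n, \quad y_1^2+y_3^2, \quad y_2^2+y_4^2
  \end{equation}
  on $M$ are in involution and independent. On $M'$, we omit $\rho^2$.

  Along the flow of $H^0$, both $\xi$ and $\eta$ evolve by the unitary fundamental solution of~\eqref{eq:linear}, and the matrices $R$ and $S$ evolve by conjugation by it. So $E_k$ and $J_k$ are integrals of $H^0$. They depend only on $\xi,\eta$ and on the functions $u,v,a_j$, which commute with each other and with $\xi$ and $\eta$. Therefore they commute with $\rho^2$ and $a_j$, and their mutual brackets can be computed as if $S$ were constant. Then the flow of $J_k$ multiplies $\xi$ and $\eta$ by $\exp(\ir tS^k)$ and so preserves all $E_l$ and $J_l$, and
  \begin{equation*}
    \{E_k,E_l\}=4\<S^k\xi,S^l\eta\>-4\<S^k\eta,S^l\xi\>=0.
  \end{equation*}
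  The remaining brackets clearly vanish.

  By analyticity, it suffices to check independence at one point. By Proposition~\ref{p:mono}\eqref{it:simple}, we can take $w=1$ and small positive $a_j$ in such a way that $S$ has simple spectrum. Let $\xi'_j,\eta'_j$ be the components of $\xi,\eta$ relative to a unitary eigenbasis of $S$. For these fixed $w$ and $a$, the functions $E_k$ and $J_k$ are obtained by an invertible Vandermonde matrix from $|\xi'_j|^2+|\eta'_j|^2$ and $\Re(\ir\xi'_j\overline{\eta'_j})$, respectively. So they are independent functions of $(\xi,\eta)$. The functions $\rho^2$, $a_j$, $y_1^2+y_3^2$ and $y_2^2+y_4^2$ are independent and do not involve $(\xi,\eta)$. Finally, $H^0$ is the only function in~\eqref{eq:integrals} which involves $L$, and $\pd H^0/\pd L=\nu>0$.

  On $M'$, a bound on the functions~\eqref{eq:integrals} gives a bound on $q_j,p_j$ and $y$, and on $E_0=\|\xi\|^2+\|\eta\|^2$. As $\nu \ge 1$, it then gives a bound on $L$. Hence the momentum map is proper.
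\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}\eqref{it:no}]
  By Lemma~\ref{l:H0}, it suffices to construct an analytic symplectomorphism $\Psi$ of the phase space such that $H^P \circ \Psi=H^0$.

  Consider the inhomogeneous system $\dot w=\ir\nu w$, $\dot\ell=\ir A\ell+e_0$. Its period map has the form $\ell \mapsto R(w,a)\ell+c(w,a)$, where $c$ is analytic for the same reason as $R$. By Proposition~\ref{p:mono}\eqref{it:nonres}, this map has the unique fixed point $\ell(w,a)=(\id-R)^{-1}c$, which is analytic in $(w,a)$. By uniqueness, $\ell(w(t),a)$ is a solution of the inhomogeneous system. As $\ir A$ is skew-symmetric relative to $\<\cdot,\cdot\>$, we obtain
  \begin{equation}\label{eq:cohom}
    \{\<\ell,\xi\>,H^0\}=\<\ir A\ell+e_0,\xi\>+\<\ell,\ir A\xi\>=f.
  \end{equation}

  Let $\Psi_s$ be the Hamiltonian flow of the analytic function $\chi=\<\ell,\xi\>G$. This function depends only on $w$, $a$, $\xi$ and $G$. All of them commute, and so they are preserved by $\Psi_s$. It follows that along $\Psi_s$, the momenta conjugate to $w$ (to $\theta$, in the case of $M'$) and to $\xi$ change linearly in $s$, each pair $(q_j,p_j)$ rotates uniformly, and $y$ follows a trajectory of $G$ at a constant rate. In particular, the flow $\Psi_s$ is complete.

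  By~\eqref{eq:cohom} we have $\{H^P,\chi\}=\{H^0,\chi\}=-fG$, and the function $fG$ is preserved by $\Psi_s$. Hence $H^P \circ \Psi_s=H^P-sfG$, and we can take $\Psi=\Psi_1$.
\end{proof}

\section{The resonant case. Proof of Theorem~\ref{t:dichotomy}\eqref{it:yes}}
\label{s:resonant}

If $P$ has a zero in $\bn^n$, the above transformation breaks down at some values of $a$. We show that one such value already rules out every other choice of integrals. We extend the operator $D=\{\,\cdot\,,G\}$ to the whole phase space; it acts only on the variable $y$.

\begin{proposition} \label{p:lowest}
  Suppose that $P$ has a zero in $\bn^n$. Then every analytic integral $F$ of $H^P$, on $M$ or on $M'$, satisfies $DF=0$.
\end{proposition}
\begin{proof}
  We give the proof for $M$. For $M'$, one omits the variables $\rho$ and $p_\rho$.

  Let $a^0$ be as in Proposition~\ref{p:mono}\eqref{it:res}. On the open set where $w \ne 0$ and all $a_j>0$, we introduce polar coordinates by $w=\rho e^{\ir\theta}$ and $q_j+\ir p_j=\sqrt{a_j}\,e^{\ir\tau_j}$. The momenta conjugate to $\rho$ and $\theta$ are $p_\rho$ and $L$. In addition to~\eqref{eq:flow}, Hamilton's equations give
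  \begin{equation}\label{eq:rest}
    \dot L=-\frac{\pd H^0}{\pd\theta}, \qquad \dot p_\rho=-\frac{\pd H^0}{\pd\rho}, \qquad \dot\tau_j=-2\frac{\pd H^0}{\pd a_j}, \qquad \dot a_j=0.
  \end{equation}
  Note that the right-hand sides of~\eqref{eq:rest} are linear and homogeneous in $(L,\eta)$.

  Consider the submanifold
  \begin{equation*}
    Z=\{a=a^0,\ \rho=1,\ L=0,\ \eta=0,\ y=0\},
  \end{equation*}
  with the coordinates $\theta,\xi,\tau_j,p_\rho$. We give these coordinates weight $0$, give the normal variables $a_j-a_j^0$, $\rho-1$, $L$ and $\eta$ weight $2$, and keep the weights of $y$ from Subsection~\ref{ss:facts}. The Taylor series of $F$ in the normal variables is a sum $\sum_{m \ge 0}F_m$, where $F_m$ is a polynomial in the normal variables which is homogeneous of weight $m$ and whose coefficients are analytic functions on $Z$. We view $F_m$ as a function on the product $\mathcal{N}$ of $Z$ and the vector space of the normal variables.

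  Expanding the coefficients of~\eqref{eq:flow} and~\eqref{eq:rest} in the same way, we get
  \begin{equation}\label{eq:split}
    \{\,\cdot\,,H^P\}=X+fD+Y.
  \end{equation}
  Here $X$ is the weight preserving vector field on $\mathcal{N}$ given by
  \begin{equation*}
    \dot\theta=\nu^0, \qquad \dot\xi=\ir A^0\xi, \qquad \dot\eta=\ir A^0\eta, \qquad \dot L=-\frac{\pd}{\pd\theta}\big(\nu^0L+\<\eta,\ir A^0\xi\>\big),
  \end{equation*}
  with all other variables constant, where $\nu^0(\theta)$ and $A^0(\theta)$ are the values of $\nu$ and $A$ at $a=a^0$, $\rho=1$. The operator $Y$ raises the weight by at least $2$. Indeed, it consists of the terms $\dot p_\rho\,\pd/\pd p_\rho$ and $\dot\tau_j\,\pd/\pd\tau_j$, of the term $-G\,\pd/\pd(\Re\eta_0)$, and of the corrections to $X$, each of which contains a factor $a_j-a_j^0$ or $\rho-1$.

  The field $X$ commutes with $D$. Its trajectories have compact closures in $\mathcal{N}$, as it preserves the functions $\|\xi\|$, $\|\eta\|$ and $\nu^0L+\<\eta,\ir A^0\xi\>$.

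  As $G$ is an integral of $H^P$, so is the function $K=DF$. Suppose that $K \ne 0$. Since $K$ is analytic, its Taylor series along $Z$ is nonzero. Let $K_m$ be its nonzero component of the lowest weight. Then $m \ge 1$ and $K_m=DF_{m-1}$. By~\eqref{eq:split}, the terms of weight $m$ and $m+1$ in the equation $\{K,H^P\}=0$ give
  \begin{equation*}
    XK_m=0, \qquad XK_{m+1}+f\,DK_m=0.
  \end{equation*}
  By the first equation, $DK_m$ is constant along every trajectory $x(t)$ of $X$. Then by the second one,
  \begin{equation*}
    K_{m+1}(x(0))-K_{m+1}(x(t))=(DK_m)(x(0))\int_0^t\Re\xi_0(t')\,dt'.
  \end{equation*}
  The left-hand side is bounded, and so $DK_m$ vanishes at every initial point for which the integral on the right-hand side is unbounded. That integral depends only on $t$, $\theta(0)$ and $\xi(0)$, and is $\br$-linear in $\xi(0)$. So for a fixed $\theta(0)$, the vectors $\xi(0)$ for which it stays bounded form a real subspace of $\bc^{n+1}$. This subspace is proper, as the periodic solution from Proposition~\ref{p:mono}\eqref{it:res} passes through every value of $\theta$. Thus $DK_m$ vanishes on a dense subset of $\mathcal{N}$, and hence everywhere.

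  We obtain $D^2F_{m-1}=0$. But then $K_m=DF_{m-1}=0$ by Lemma~\ref{l:G}\eqref{it:D2}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}\eqref{it:yes}]
  Let $x$ be a point of the phase space at which $dG \ne 0$; such points form an open, dense subset. The cotangent space at $x$ is the skew-orthogonal sum $V_1 \oplus V_2$, where $V_2$ is spanned by $dy_1, \dots, dy_4$. By Proposition~\ref{p:lowest} and Lemma~\ref{l:G}\eqref{it:D1}, the differential at $x$ of every analytic integral of $H^P$ lies in the subspace $V=V_1 \oplus \br\,dG$.

  If $V$ contained a coisotropic subspace $C$, we would have $V^\perp \subset C^\perp \subset C \subset V$, where $\perp$ denotes the skew-orthogonal complement. This is impossible, as $V^\perp$ is a three-dimensional subspace of $V_2$, while $V \cap V_2$ is one-dimensional. So $H^P$ is not analytically integrable in the non-commutative sense. As the differentials of $N$ independent functions satisfying~\eqref{eq:def} span a Lagrangian subspace, it is not analytically integrable in the sense of Liouville either.

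  Finally, take a trajectory of $H^P$ on which $a=a^0$, $G>0$, and $(w,\xi)$ is the periodic solution from Proposition~\ref{p:mono}\eqref{it:res}. By~\eqref{eq:flow}, the derivative $\frac{d}{dt}\<\eta,\xi\>=-G\Re\xi_0$ is bounded from above by a negative constant. Hence the closure of this trajectory is not compact.
\end{proof}

\section{Proof of Theorem~\ref{t:main} and Theorem~\ref{t:proper}}
\label{s:final}

Let $\mathcal{E}$ be a recursively enumerable set of positive integers which is not recursive, so that its complement is not recursively enumerable. Take the polynomial $U$ from Fact~\ref{it:nine}, let $d \ge 1$ be its degree, and denote $P_k=U(k,\cdot)$ for $k \ge 1$. We have $n=9$ and $\|P_k\| \le \|U\|k^d$, and so condition~\eqref{eq:kappa} for $P_k$ is satisfied by $\kappa=324\,d\,(1+\|U\|k^d)$. With this choice, formulas~\eqref{eq:polys}, \eqref{eq:AB} and~\eqref{eq:H} define the Hamiltonians $H_k=H^{P_k}$ of bounded degree, with coefficients in $\bz[k]$, on $M=\br^{66}$ and on $M'=T^*S^1 \times \br^{62}$.

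By Theorem~\ref{t:dichotomy}, the Hamiltonian $H_k$ is analytically integrable on $M$, in either sense, if and only if $k \notin \mathcal{E}$. This proves Theorem~\ref{t:main}.

If $k \notin \mathcal{E}$, then $H_k$ has a proper analytic momentum map on $M'$. If $k \in \mathcal{E}$, it has a trajectory with non-compact closure, and such a trajectory cannot lie in a fibre of a proper map. So for every $r$, the Hamiltonian $H_k$ is Liouville integrable on $M'$ in the class $C^r$ with a proper momentum map if and only if $k \notin \mathcal{E}$. This proves Theorem~\ref{t:proper}.

\end{document}
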